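\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\MA}{MA}

\begin{document}

\title{\bf Lattice width and the gonality of tropical plane curves}
\author{Claude}
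\date{Autonomous unpublished manuscript}

\begin{abstract}
The divisorial gonality of a smooth tropical plane curve is at most the lattice width of its Newton polygon. We prove that the lattice width is in turn less than $1+2/\sqrt{3}$ times the gonality, and that this constant is optimal. For curves of degree $d\geq 3$, we prove that the smallest possible gonality is exactly $\lfloor d/2\rfloor+1$. Both lower bounds come from an inequality that bounds the rank of any divisor in terms of its degree and the Newton polygon, whatever the triangulation and the edge lengths.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A tropical curve in the plane carries two kinds of data. As an embedded object, it has a Newton polygon $P$ and is dual to a subdivision of $P$. The curve is \emph{smooth} when that subdivision is a unimodular triangulation. As an abstract object, a smooth curve has a \emph{skeleton} $\Gamma$, a metric graph whose genus is the number of interior lattice points of $P$. Letting the triangulation and the edge lengths vary, and taking the closure, we obtain the moduli space $\mathbb{M}_P$ of \cite{BJMS}. Graphs in the same space $\mathbb{M}_P$ can look very different from one another, and a basic problem is to decide which of their properties are dictated by $P$.

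In this paper we study that problem for the \emph{divisorial gonality} $\dgon(\Gamma)$, the least degree of a divisor of positive rank in the sense of \cite{BN,GK,MZ}. The matching invariant of the polygon is its \emph{lattice width} $\lw(P)$, the least height of a horizontal strip that contains $P$ after a unimodular change of coordinates. We write $\Sigma=\conv((0,0),(1,0),(0,1))$, and say that a curve has \emph{degree $d$} if its Newton polygon is $d\Sigma$.

For complex algebraic curves the answer is known. By a theorem of Max Noether, a smooth plane curve of degree $d\geq 2$ has gonality $d-1$. Building on work of Kawaguchi \cite{Kaw}, Castryck and Cools \cite[Corollary 6.2]{CC17} proved that a nondegenerate curve with Newton polygon $P$ has gonality $\lw(P)$. The exceptions are the triangles $d\Sigma$ with $d\geq2$ and one triangle of genus $4$, where the gonality is $\lw(P)-1$. Gonality can only drop under tropicalization \cite{baker}, so these results bound $\dgon(\Gamma)$ from above. They give no lower bound, since a divisor of positive rank on $\Gamma$ need not come from one on an algebraic curve.

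Tropical lower bounds were first sought by Castryck and Cools \cite{CC12}, for a well-chosen subdivision of each polygon. For arbitrary smooth curves, Baker, Len, Morrison, Pflueger and Ren \cite[Theorem 4.3]{BLMPR} showed that a quartic is never hyperelliptic. Morrison \cite{Mor} extended this to every genus: if $\dgon(\Gamma)=2$, then the interior lattice points of $P$ are collinear. His proof rests on Chan's classification of hyperelliptic graphs \cite{Chan2}. Markwig and Zheng \cite{MZh} have studied related questions for trigonal covers in genus $3$ and $4$. Leitz, Morrison, Newman-Taylor and Wang \cite[Conjecture 1.1]{LMNW} conjectured that $\dgon(\Gamma)$ always equals the gonality of the corresponding algebraic curves. As evidence, they proved that for $k\geq 3$ and genus $g\geq\max(k^3,32)$, the loci of skeletons with tropical gonality $k$ and with algebraic gonality $k$ have the same dimension. To our knowledge, it was not known whether $\dgon(\Gamma)$ must even tend to infinity with $\lw(P)$.

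Our main result is that the two invariants always agree up to a constant factor, and it identifies the best such factor.

\begin{theorem}
\label{thm:main}
If $\Gamma$ is the skeleton of a smooth tropical plane curve with Newton polygon $P$, then
\[
\dgon(\Gamma)\;\leq\;\lw(P)\;<\;\Bigl(1+\frac{2}{\sqrt3}\Bigr)\dgon(\Gamma).
\]
The constant $1+2/\sqrt3=2.1547\ldots$ cannot be replaced by any smaller number.
\end{theorem}

The first inequality is the known, easy direction \cite{CC12}. The constant in the second is familiar from the geometry of numbers: Hurkens \cite{Hur} proved that it is the largest lattice width of a planar convex body with no interior lattice points. Our proof of the inequality does not use his theorem, but the examples showing optimality are built from his extremal triangle.

For the triangles $d\Sigma$ we obtain an exact answer, a tropical counterpart of Noether's theorem.

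\begin{theorem}
\label{thm:degree}
Let $d\geq 3$. The skeleton of every smooth tropical plane curve of degree $d$ has divisorial gonality at least $\lfloor d/2\rfloor+1$, and this value is attained.
\end{theorem}

In particular, the conjecture of \cite{LMNW} does not hold as stated, and Theorem \ref{thm:main} measures how far it can fail.

\begin{example}
\label{example:quintic}
Take a regular unimodular triangulation of $5\Sigma$ that contains the segment from $(0,0)$ to $(3,2)$, shown on the left in Figure \ref{figure:splits}. The dual edge is a bridge, joining a graph of genus $2$ to a graph of genus $4$. Let $p$ be a point of this bridge. The part of $5\Sigma$ below the segment has height $2$, and as a result $2p$ has positive rank on the first graph. The part above has horizontal width $3$, and $3p$ has positive rank on the second graph. Thus this quintic has gonality $3$, while smooth algebraic quintics have gonality $4$. The details are in Example \ref{example:triangle}.
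\end{example}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.7]
\draw (0,0)--(5,0)--(0,5)--cycle;
\draw[very thick] (0,0)--(3,2);
\foreach \x/\m in {0/5,1/4,2/3,3/2,4/1,5/0}{\foreach \y in {0,...,\m}{\fill (\x,\y) circle (2.3pt);}}
\begin{scope}[shift={(10.5,2.1)},scale=2.3]
\draw (1.244,0.667)--(-0.911,1.244)--(0.667,-0.911)--cycle;
\draw[very thick] (0,0)--(1,0)--(0,1)--cycle;
\fill (0,0) circle (1pt); \fill (1,0) circle (1pt); \fill (0,1) circle (1pt);
\node[right] at (1.244,0.667) {$z_0$};
\node[left] at (-0.911,1.244) {$z_1$};
\node[right] at (0.667,-0.911) {$z_2$};
\node at (0.3,0.3) {$\Sigma$};
\end{scope}
\end{tikzpicture}
\caption{A segment that forces a quintic to have gonality $3$, and the triangle of Hurkens cut into four pieces}
\label{figure:splits}
\end{figure}

When the genus is large compared to the gonality, no such drop is possible. This gives a version of Morrison's theorem for every gonality, with a threshold whose leading term is sharp.

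\begin{corollary}
\label{cor:largegenus}
Suppose that a smooth tropical plane curve with Newton polygon $P$ has a skeleton of genus $g$ and divisorial gonality $k$. If $g\geq (k+1)^3/2$, then $\lw(P)=k$. On the other hand, for every $k\geq 2$ there is such a curve with $g=(k^3-3k)/2$ and $\lw(P)=k+1$.
\end{corollary}

All of our lower bounds come from one inequality, which applies to divisors of every rank. Let $\pi\colon\R^2\to\R^2/\Z^2$ be the quotient map. For a convex body $K\subset \R^2$, let $\alpha(K)\in(0,1]$ be the area of $\pi(K)$.

\begin{theorem}
\label{thm:rank}
Let $\Gamma$ be the skeleton of a smooth tropical plane curve whose Newton polygon $P$ has area $A$. If $\Gamma$ has a divisor of degree $k$ and rank $r\geq 0$, then
\[
r\cdot\alpha(bP)\;\leq\; bk+\frac{k^2}{4A}\qquad\text{for every real number } b>0.
\]
In particular $r\leq \mu k+k^2/(4A)$, where $\mu=\min\{b: bP+\Z^2=\R^2\}$ is the covering radius of $P$.
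\end{theorem}

For instance, a divisor of degree $sd$ on a smooth tropical curve of degree $d$ has rank at most $s(s+4)/2$. On a smooth algebraic plane curve, for an integer $1\leq s\leq d-3$, the sharp bound is $s(s+3)/2$ \cite{Har}. On a curve with Newton polygon $[0,d]^2$, the theorem says that a divisor of degree $2sd$ has rank at most $s^2+2s$. For integers $1\leq s<d$ this is attained, by specializing the divisors cut out by curves of bidegree $(s,s)$ on an algebraic lift \cite{baker,BJ}.

The paper is organized as follows. Section \ref{section:background} fixes notation and proves the easy direction of Theorem \ref{thm:main}. In Section \ref{section:splits} we use bridges to build curves of small gonality. In Section \ref{section:rank} we prove Theorem \ref{thm:rank}. We attach a small triangle to each vertex of the curve, and show that every member of a linear system translates these triangles by integer vectors so that they cover $bP$. A vertex that carries a point of the divisor has its triangle shrunk or removed, so a divisor of large rank needs triangles of large total area. In Section \ref{section:width} we estimate $\alpha(bP)$ and deduce the remaining results.

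The covering step is a form of the Alexandrov--Bakelman--Pucci method, which Cabr\'e \cite{Cab} used to prove the isoperimetric inequality. That method was adapted to lattices by Hamamuki \cite{Ham}, and to graphs dual to triangulations by Petrache and Gomez \cite{PG}. The additional idea here is to compare, modulo $\Z^2$, the coverings given by different members of one linear system.

\section{Background and definitions}
\label{section:background}

We first recall divisor theory on metric graphs, and then turn to polygons and plane curves.

Let $G$ be a compact connected metric graph. A \emph{divisor} $D=\sum_p D(p)\,p$ is a finite integer combination of points of $G$. Its \emph{degree} is the sum of its coefficients, and it is \emph{effective}, written $D\geq 0$, if none of them is negative. A \emph{piecewise linear} function will always be continuous with finitely many pieces, and may have real slopes. For such a function $\varphi$, let $\ddiv(\varphi)$ be the real combination of points whose coefficient at $p$ is the sum of the outgoing slopes of $\varphi$ at $p$. Thus $\varphi$ is concave on an edge exactly when $\ddiv(\varphi)\leq 0$ in the interior of that edge. Every real combination of points of degree $0$ has the form $\ddiv(\varphi)$, because the image of the Laplacian of a connected weighted graph consists of all vectors with sum $0$.

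A \emph{rational function} is a piecewise linear function with integer slopes. For a rational function $f$ we write $D_f=D+\ddiv(f)$, and we call $D$ and $D_f$ \emph{equivalent}, written $D\sim D_f$. Let $R(D)$ be the set of rational functions $f$ with $D_f\geq 0$. The \emph{rank} of $D$ is $-1$ if $R(D)$ is empty. Otherwise it is the largest $r$ such that for every effective divisor $E$ of degree $r$, some $f\in R(D)$ satisfies $D_f\geq E$. For our examples we need the following case of Luo's theorem on rank-determining sets.

\begin{proposition}[\cite{Luo}]
\label{prop:luo}
Let $V$ be the vertex set of a loopless model of $G$. If $D-v$ is equivalent to an effective divisor for every $v\in V$, then $D$ has positive rank.
\end{proposition}

A \emph{convex body} $K\subset\R^2$ is a compact convex set with nonempty interior. Its support function is $h_K(\nu)=\max_{p\in K}\langle p,\nu\rangle$. For a nonzero $m\in\Z^2$ we set
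\[
w_m(K)=\max_{p\in K}\det(m,p)-\min_{p\in K}\det(m,p),\qquad\text{so that}\qquad \lw(K)=\min_{m\neq 0}w_m(K).
\]
Area is normalized so that the unit square has area $1$.

Let $P$ be a two-dimensional convex lattice polygon of area $A$. A tropical plane curve $C$ with Newton polygon $P$ is the corner locus of a function
\[
F(x)=\max_{p\in P\cap\Z^2}\bigl(\langle p,x\rangle-\omega(p)\bigr),\qquad x\in\R^2.
\]
(The min-plus convention differs from this one by $x\mapsto -x$, and gives the same metric graphs.) The curve is dual to the regular subdivision of $P$ induced by the heights $\omega(p)$; see \cite{MS}. We always assume that $C$ is smooth. Its vertex set $V$ then has $2A$ elements, one for each triangle. Write $T_v$ for the triangle dual to $v$. The three edges or rays leaving $v$ have primitive directions $\nu_{v,1},\nu_{v,2},\nu_{v,3}$, which are the outer normals of $T_v$. Lengths and slopes on $C$ are measured so that these primitive vectors have length $1$.

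\begin{lemma}
\label{lemma:local}
Let $v\in V$, and abbreviate $\nu_i=\nu_{v,i}$.
\begin{itemize}
\item[(i)] The map $m\mapsto(\langle m,\nu_1\rangle,\langle m,\nu_2\rangle,\langle m,\nu_3\rangle)$ is a bijection from $\Z^2$ to the set of integer triples with sum $0$.
\item[(ii)] If $t_1+t_2+t_3=a$, then $\{\beta\in\R^2:\langle\beta,\nu_i\rangle\leq t_i\text{ for } i=1,2,3\}$ is empty when $a<0$, and is a translate of $aT_v$ when $a\geq 0$.
\item[(iii)] On $C$ we have $\ddiv(F)=\sum_{v'\in V}v'$, and $\ddiv(\langle\beta,\cdot\rangle)=0$ for all $\beta\in\R^2$. On a ray with direction $\nu$, the function $F$ is affine with slope $h_P(\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
After a unimodular change of coordinates, $T_v$ is a translate of $\Sigma$ and the $\nu_i$ are $(-1,0)$, $(0,-1)$ and $(1,1)$. Then (i) and (ii) are immediate, as are the identities $\sum_i\nu_i=0$ and $\sum_i h_{T_v}(\nu_i)=1$. The function $F$ is affine on each edge and ray of $C$, and leaves $v$ in the direction $\nu_i$ with slope $h_{T_v}(\nu_i)$. For a ray, the dual side of $T_v$ lies on the boundary of $P$, so this slope is $h_P(\nu_i)$. This gives (iii).
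\end{proof}

From now on $G$ denotes the \emph{bounded part} of $C$, obtained by removing the rays. It is a connected metric graph, with a loopless model on the vertex set $V$. The skeleton $\Gamma$ is obtained from $G$ by repeatedly contracting leaf edges; it is a point in genus $0$ and a circle in genus $1$. Any two points on a bridge are equivalent, so these contractions change neither divisor classes nor their ranks. We may therefore work on $G$ instead of $\Gamma$.

For a ray $\rho$ of $C$, let $v_\rho$ be its vertex and $\nu_\rho$ its primitive direction. Each nonzero $m\in\Z^2$ defines an effective divisor on $G$,
\[
E_m=\sum_\rho\max(0,\langle m,\nu_\rho\rangle)\,v_\rho .
\]

\begin{lemma}
\label{lemma:pencil}
We have $\sum_\rho\langle m,\nu_\rho\rangle\, v_\rho\sim 0$. The divisor $E_m$ has degree $w_m(P)$ and positive rank. In particular, $\dgon(\Gamma)\leq\lw(P)$.
\end{lemma}

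\begin{proof}
If a piecewise linear function $\varphi$ on $C$ leaves $v_\rho$ along $\rho$ with slope $s_\rho$, then at the points of $G$ we have
\begin{equation}
\label{eq:restrict}
\ddiv(\varphi|_G)+\sum_\rho s_\rho v_\rho=\ddiv(\varphi).
\end{equation}
Taking $\varphi=\langle m,\cdot\rangle$ gives the first claim. The vectors $\nu_\rho$ are the primitive boundary segments of $P$ rotated by a right angle, so $E_m$ has degree $w_m(P)$.

Now fix $v\in V$, and take $\varphi(x)=\max(\langle m,x\rangle,\langle m,v\rangle)$. This function is convex on $\R^2$, and the outgoing directions at each point of $C$ sum to zero, so $\ddiv(\varphi)\geq 0$. The coefficient at $v$ is $\sum_i\max(0,\langle m,\nu_{v,i}\rangle)\geq 1$. Since $s_\rho\leq\max(0,\langle m,\nu_\rho\rangle)$, equation \eqref{eq:restrict} gives $E_m+\ddiv(\varphi|_G)\geq v$. Hence $E_m$ has positive rank by Proposition \ref{prop:luo}.
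\end{proof}

\section{Splits and curves of small gonality}
\label{section:splits}

In this section we construct the curves that show our bounds are sharp. The idea is to apply Lemma \ref{lemma:pencil} with different vectors $m$ on different parts of the polygon.

\begin{definition}
A \emph{split} of $P$ is a segment that joins two boundary lattice points, meets the interior of $P$, and contains no other lattice points.
\end{definition}

Suppose that some splits with disjoint relative interiors cut $P$ into polygons $Q_1,\ldots,Q_n$. Then there is a smooth curve whose triangulation contains all of these splits. To see this, let $\ell_i$ be a nonzero affine function vanishing on the $i$th split, and take the heights $\omega(p)=\sum_i|\ell_i(p)|+\varepsilon\|p\|^2$. For small $\varepsilon>0$, the induced subdivision refines the subdivision into the $Q_j$. By strict convexity it has every lattice point of $P$ as a vertex. A small generic perturbation of $\omega$ refines it to a triangulation, which is unimodular by Pick's theorem.

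Fix any such curve. Keeping only the terms of $F$ with exponents in $Q_j$ defines a smooth curve with Newton polygon $Q_j$. Its bounded part $G_j$ is the subgraph of $G$ spanned by the vertices dual to triangles in $Q_j$. Write $E_m(Q_j)$ for the divisor $E_m$ of this smaller curve. The edges of $G$ dual to the splits are bridges, and they join the graphs $G_j$ in the pattern of a tree. A split on the boundary of $Q_j$ corresponds to a ray of the smaller curve, based at an end of the dual bridge. Since all points of a bridge are equivalent, we use a single letter for any of them.

\begin{lemma}
\label{lemma:gluing}
Divisors that are equivalent on $G_j$ are equivalent on $G$. Suppose that for each $j$, a divisor $D$ on $G$ is equivalent to a divisor $D_j\geq E_{m_j}(Q_j)$, for some nonzero $m_j\in\Z^2$. Then $D$ has positive rank.
\end{lemma}

\begin{proof}
Each component of $G\setminus G_j$ is attached to $G_j$ at one point. A rational function on $G_j$ therefore extends to $G$ by constants, without changing its divisor. This proves the first claim. By Lemma \ref{lemma:pencil}, it follows that $D-v$ is equivalent to an effective divisor for every vertex $v$ of every $G_j$. Now apply Proposition \ref{prop:luo}.
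\end{proof}

\begin{example}
\label{example:triangle}
Let $P=\conv((0,0),(L,0),(0,M))$ with $L,M>0$, and let $(i,j)$ be a lattice point in the relative interior of the hypotenuse, with $\gcd(i,j)=1$. The segment from $(0,0)$ to $(i,j)$ is a split. Let $p$ be a point on the dual bridge. The piece $Q_1$ below the split has outer normals $(-j,i)$, $(0,-1)$, and a vector with positive coordinates. Thus $E_{(-1,0)}(Q_1)\sim jp$. In the same way, the piece $Q_2$ above the split has $E_{(0,-1)}(Q_2)\sim ip$. By Lemma \ref{lemma:gluing}, the gonality is at most $\max(i,j)$.
\end{example}

\begin{proposition}
\label{prop:degree_examples}
For every $d\geq 3$, some smooth tropical plane curve of degree $d$ has a skeleton of divisorial gonality at most $\lfloor d/2\rfloor+1$.
\end{proposition}

\begin{proof}
If $d=2j+1$, apply Example \ref{example:triangle} to the point $(j+1,j)$. If $d=2j$, use the split from $(1,0)$ to $(j,j)$. Let $p$ lie on the dual bridge, and let $q$ be the vertex of the ray dual to the segment from $(0,0)$ to $(1,0)$. The piece $Q_1$ containing $(d,0)$ has $E_{(-1,0)}(Q_1)\sim jp$. The other piece has $E_{(0,-1)}(Q_2)\sim(j-1)p+q$. By Lemma \ref{lemma:gluing}, the divisor $jp+q$ has positive rank.
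\end{proof}

To push the ratio of lattice width to gonality past $2$, we use three splits.

\begin{proposition}
\label{prop:hurkens}
For every $c<1+2/\sqrt3$ there is a smooth tropical plane curve whose Newton polygon $P$ and skeleton $\Gamma$ satisfy $\lw(P)>c\cdot\dgon(\Gamma)$.
\end{proposition}

\begin{proof}
Let $H$ be the triangle of Hurkens \cite{Hur}, shown on the right in Figure \ref{figure:splits}, with vertices
\[
z_0=\tfrac13\bigl(2+\sqrt3,\;2\bigr),\qquad z_1=\tfrac13\bigl(-1-\sqrt3,\;2+\sqrt3\bigr),\qquad z_2=\tfrac13\bigl(2,\;-1-\sqrt3\bigr).
\]
The map $(x,y)\mapsto(1-x-y,x)$ cyclically permutes the $z_i$, and also the vertices of $\Sigma$. The origin lies between $z_1$ and $z_2$, so each side of $H$ passes through a vertex of $\Sigma$.

Each of the functionals $x$, $y$ and $x+y$ has width $1+2/\sqrt3$ on $H$. In a Euclidean structure that makes $\Sigma$ equilateral, $H$ is equilateral too, so any two of its Euclidean widths differ by a factor of at most $2/\sqrt3$. Every nonzero integer functional other than $\pm x$, $\pm y$, $\pm(x+y)$ has norm at least $\sqrt3$ times the common norm of these six. Therefore $\lw(H)=1+2/\sqrt3$.

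Fix a small $\varepsilon>0$, and put $z_i'=(1-\varepsilon)z_i+\varepsilon(\frac13,\frac13)$. The points $(0,0)$, $z_2'$, $(1,0)$, $z_0'$, $(0,1)$, $z_1'$ are the consecutive vertices of a hexagon all of whose angles are less than $180^\circ$. For a large integer $n$, let $y_i$ be a lattice point nearest to $nz_i'$, and let
\[
q_0=(0,0),\qquad q_1=(n,1),\qquad q_2=(1,n+1).
\]
After division by $n$, the points $q_0,y_2,q_1,y_0,q_2,y_1$ converge to the vertices of that hexagon. So for large $n$ they are the vertices of a convex lattice hexagon $P$, which contains a translate of $(1-2\varepsilon)nH$. Hence
\begin{equation}
\label{eq:hexagon}
\lw(P)\geq(1-2\varepsilon)\,n\,\bigl(1+2/\sqrt3\bigr).
\end{equation}

The three sides of $Q=\conv(q_0,q_1,q_2)$ are splits of $P$. They cut $P$ into $Q$ and three triangles $Q_0,Q_1,Q_2$, where $y_i\in Q_i$. Choose a smooth curve whose triangulation contains these splits, and let $p_i$ lie on the bridge dual to $Q\cap Q_i$. The primitive outer normals of $Q$ along these three sides are, in order,
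\[
(n,n-1),\qquad(-n-1,1),\qquad(1,-n).
\]
Apply the first claim of Lemma \ref{lemma:pencil} to $Q$, with $m=(1,0)$ and with $m=(0,1)$. This gives
\begin{equation}
\label{eq:three}
D:=np_0+p_1+p_2\;\sim\;(n+2)p_1\;\sim\;p_0+(n+1)p_2 .
\end{equation}

We have $E_{(1,0)}(Q)\sim np_0+p_2$. Next, the values of $y$ at $z_0$, of $x+y$ at $z_1$, and of $x$ at $z_2$ are $\frac23$, $\frac13$ and $\frac23$, all strictly between $0$ and $1$. So for small $\varepsilon$ and large $n$, the functionals $y$ on $Q_0$, $x+y$ on $Q_1$, and $x$ on $Q_2$ take their extreme values at the two ends of the split. It follows that
\[
E_{(-1,0)}(Q_0)\sim np_0,\qquad E_{(1,-1)}(Q_1)\sim(n+2)p_1,\qquad E_{(0,1)}(Q_2)\sim np_2 .
\]
By \eqref{eq:three} and Lemma \ref{lemma:gluing}, the divisor $D$ has positive rank, so $\dgon(\Gamma)\leq n+2$. Together with \eqref{eq:hexagon}, this proves the claim once $\varepsilon$ is small and $n$ is large.
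\end{proof}

\section{Obstructions to divisors of large rank}
\label{section:rank}

We now turn to lower bounds. Throughout this section $C$ is an arbitrary smooth tropical plane curve, and $D$ is a divisor on $G$ of degree $k$ and rank $r\geq 0$. Every function on $G$ is extended to $C$ so as to be constant on each ray. Fix $b>0$, and set
\[
\sigma=\frac{k}{2A},\qquad a=b+\sigma .
\]
Since $V$ has $2A$ elements, $\sigma\sum_{v\in V}v-D$ has degree $0$. It is therefore $\ddiv(u)$ for some piecewise linear function $u$ on $G$. Define $\theta=u+bF$ on $C$. By Lemma \ref{lemma:local}(iii),
\begin{equation}
\label{eq:theta}
\ddiv(\theta)=a\sum_{v\in V}v-D,
\end{equation}
and $\theta$ has slope $b\,h_P(\nu)$ on every ray with direction $\nu$.

Let $t_{v,i}$ be the slope with which $\theta$ leaves $v$ in the direction $\nu_{v,i}$. For $f\in R(D)$, let $s_{v,i}(f)\in\Z$ be the corresponding slope of $f$. Then
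\begin{equation}
\label{eq:sums}
\sum_{i=1}^3t_{v,i}=a-D(v),\qquad\sum_{i=1}^3s_{v,i}(f)=D_f(v)-D(v).
\end{equation}

\begin{definition}
The \emph{slope triangle} of $f\in R(D)$ at $v\in V$ is the possibly empty set
\[
S_v(f)=\{\beta\in\R^2:\ \langle\beta,\nu_{v,i}\rangle\leq t_{v,i}-s_{v,i}(f)\ \text{ for } i=1,2,3\}.
\]
The \emph{reference triangle} at $v$, which does not depend on $f$, is
\[
S_v=\{\beta\in\R^2:\ \langle\beta,\nu_{v,1}\rangle\leq t_{v,1}+D(v),\ \ \langle\beta,\nu_{v,2}\rangle\leq t_{v,2},\ \ \langle\beta,\nu_{v,3}\rangle\leq t_{v,3}\}.
\]
\end{definition}

By \eqref{eq:sums} and Lemma \ref{lemma:local}(ii), we have $S_v=aT_v+c_v$ for some $c_v\in\R^2$. In particular $S_v$ has area $a^2/2$. For $f\in R(D)$ and $\beta\in\R^2$, consider the function
\[
\varphi_{f,\beta}=\theta-f-\langle\beta,\cdot\rangle
\]
on $C$. By definition, $\beta\in S_v(f)$ exactly when all three outgoing slopes of $\varphi_{f,\beta}$ at $v$ are nonnegative.

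\begin{lemma}
\label{lemma:cover}
Let $f\in R(D)$ and $\beta\in bP$. Then $\varphi_{f,\beta}$ is concave on every bounded edge, and it attains its minimum over $C$ at a vertex. Consequently
\[
bP\subset\bigcup_{v\in V}S_v(f).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:theta} we have $\ddiv(\varphi_{f,\beta})=a\sum_v v-D_f$. Since $D_f\geq 0$, this is nonpositive away from the vertices, which gives concavity. The minimum on a bounded edge is therefore attained at an endpoint. On a ray with direction $\nu$, the function is affine with slope $b\,h_P(\nu)-\langle\beta,\nu\rangle\geq 0$, so the minimum on a ray is attained at its vertex. Thus $\varphi_{f,\beta}$ has a global minimum at some $v\in V$, and then $\beta\in S_v(f)$.
\end{proof}

Next we compare $S_v(f)$ with $S_v$, using the fact that the slopes of $f$ are integers. For $\xi\in\R^2/\Z^2$ and a compact set $K\subset\R^2$, let $N_\xi(K)$ be the number of points of $K$ in the coset $\xi$. As in Blichfeldt's principle, averaging over the torus gives
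\begin{equation}
\label{eq:average}
\int_{\R^2/\Z^2}N_\xi(K)\,d\xi=\area(K).
\end{equation}
For $n\in\Z$, let $\tau(n)$ be the number of triples of nonnegative integers with sum $n$. The function $\tau$ is nondecreasing, and $\tau(n-1)<\tau(n)$ whenever $\tau(n)>0$.

\begin{lemma}
\label{lemma:count}
For every $v\in V$ and $\xi\in\R^2/\Z^2$ there is an integer $n_v(\xi)\leq a$ such that
\[
N_\xi(S_v)=\tau(n_v(\xi))\qquad\text{and}\qquad N_\xi(S_v(f))=\tau\bigl(n_v(\xi)-D_f(v)\bigr)\quad\text{for all } f\in R(D).
\]
\end{lemma}

\begin{proof}
Choose $\beta_0$ in the coset $\xi$. Put $e_i=\lfloor t_{v,i}-\langle\beta_0,\nu_{v,i}\rangle\rfloor$ and $n_v(\xi)=D(v)+e_1+e_2+e_3$. Then $n_v(\xi)\leq a$ by \eqref{eq:sums}. For $m\in\Z^2$, the point $\beta_0+m$ lies in $S_v(f)$ if and only if the three integers
\[
e_i-s_{v,i}(f)-\langle m,\nu_{v,i}\rangle,\qquad i=1,2,3,
\]
are nonnegative. By \eqref{eq:sums}, their sum is $n_v(\xi)-D_f(v)$. By Lemma \ref{lemma:local}(i), every integer triple with this sum arises from exactly one $m$. This proves the second formula. The first follows in the same way, with $(-D(v),0,0)$ in place of the three slopes of $f$.
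\end{proof}

\begin{proposition}
\label{prop:pointwise}
Let $W(\xi)=\sum_{v\in V}N_\xi(S_v)$. If $\xi\in\pi(bP)$, then $W(\xi)\geq N_\xi(bP)+r$.
\end{proposition}

\begin{proof}
We build an effective divisor $E$ of degree $r$, supported on $V$, by adding one vertex at a time. At each step we add a vertex $v$ with $\tau(n_v(\xi)-E(v))>0$ if there is one, and an arbitrary vertex otherwise. The sum $\sum_v\tau(n_v(\xi)-E(v))$ starts at $W(\xi)$, and it drops at every step until it reaches $0$. At the end it is at most $\max(W(\xi)-r,0)$.

Since $D$ has rank $r$, there is an $f\in R(D)$ with $D_f\geq E$. Lemmas \ref{lemma:cover} and \ref{lemma:count} give
\[
1\leq N_\xi(bP)\leq\sum_{v\in V}N_\xi(S_v(f))\leq\sum_{v\in V}\tau\bigl(n_v(\xi)-E(v)\bigr)\leq\max(W(\xi)-r,0).
\]
The maximum on the right is thus positive and equal to $W(\xi)-r$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
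Let $\chi$ be the indicator function of $\pi(bP)$. We have
\begin{equation}
\label{eq:pointwise}
W(\xi)\geq N_\xi(bP)+r\chi(\xi)
\end{equation}
for all $\xi$: this is Proposition \ref{prop:pointwise} when $\chi(\xi)=1$, and the right side is $0$ otherwise. There are $2A$ reference triangles, each of area $a^2/2$. Integrating \eqref{eq:pointwise} by means of \eqref{eq:average}, we find $Aa^2\geq Ab^2+r\,\alpha(bP)$. That is,
\begin{equation}
\label{eq:rank}
r\,\alpha(bP)\leq A\bigl((b+\sigma)^2-b^2\bigr)=bk+\frac{k^2}{4A}.
\end{equation}
The last statement of the theorem is the case $b=\mu$, where $\alpha(bP)=1$.
\end{proof}

To obtain the exact minimum in Theorem \ref{thm:degree} for even $d$, we need to understand equality in \eqref{eq:rank}. It forces the reference triangles to fit together, modulo $\Z^2$, into a translate of $aP$.

\begin{proposition}
\label{prop:equality}
Suppose that $r\geq 1$, that $a<1$, and that $\alpha(bP)=bk+k^2/(4A)$. Then there is a point $c\in\R^2$ such that $\sigma h_P(\nu)+\langle c,\nu\rangle\in\Z$ for the primitive outer normal $\nu$ of every side of $P$.
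\end{proposition}

\begin{proof}
By \eqref{eq:pointwise} we have $W(\xi)\geq N_\xi(bP)+\chi(\xi)$, and by assumption the two sides have the same integral. Hence
\begin{equation}
\label{eq:ae}
W(\xi)=N_\xi(bP)+\chi(\xi)\qquad\text{for almost every }\xi .
\end{equation}
Since $a<1$, we have $n_v(\xi)\leq 0$, and so $N_\xi(S_v)\leq 1$. Thus $\pi$ is injective on each $S_v$, and $W(\xi)$ is the size of the set $V_\xi=\{v\in V:\xi\in\pi(S_v)\}$. By \eqref{eq:sums} and Lemma \ref{lemma:local}, the set $S_v(f)$ is empty if $D_f(v)\geq 1$, and is a translate of $S_v$ by an integer vector if $D_f(v)=0$.

Let $Z_v(f)$ be the set of $\beta\in bP$ for which $\varphi_{f,\beta}$ attains its global minimum at $v$. This is a compact subset of $S_v(f)$, and for each $f\in R(D)$ the sets $Z_v(f)$ cover $bP$ by Lemma \ref{lemma:cover}. For each $q\in V$, choose $f_q\in R(D)$ with $D_{f_q}(q)\geq 1$. We claim that
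\begin{equation}
\label{eq:contact}
\pi(S_v)\subset\bigcup_{q\in V}\pi(Z_v(f_q))\qquad\text{for every } v\in V.
\end{equation}
The right side is closed, and the points satisfying \eqref{eq:ae} are dense in $\pi(S_v)$, so it suffices to treat such a point $\xi\in\pi(S_v)$. Write $N=N_\xi(bP)$. Since $W(\xi)\geq1$, we must have $N\geq 1$ and $|V_\xi|=N+1$. Choose $q\in V_\xi$ different from $v$. The set $S_q(f_q)$ is empty, so the $N$ points of $bP$ in the coset $\xi$ are covered by the $N$ sets $Z_{v'}(f_q)$ with $v'\in V_\xi\setminus\{q\}$. Each of these sets contains at most one point of the coset, and hence exactly one. Taking $v'=v$ proves \eqref{eq:contact}.

Now let $e$ be a bounded edge from $v$ to $v'$, with primitive direction $\nu$. Let $J$ be the common side of $T_v$ and $T_{v'}$. Then $I=aJ+c_v$ is the side of $S_v$ with outer normal $\nu$, and $I'=aJ+c_{v'}$ is the side of $S_{v'}$ with outer normal $-\nu$. Let $\xi\in\pi(I)$. By \eqref{eq:contact} there are $f\in R(D)$ and $\beta\in Z_v(f)$ with $\pi(\beta)=\xi$. Since $S_v(f)$ is an integer translate of $S_v$, on which $\pi$ is injective, $\beta$ lies on the side of $S_v(f)$ with outer normal $\nu$. This means that $\varphi_{f,\beta}$ leaves $v$ along $e$ with slope $0$. That function is concave on $e$ and has its global minimum at $v$, so it is constant on $e$. It therefore attains its minimum at $v'$ as well, and leaves $v'$ along $e$ with slope $0$. So $\beta$ lies on the side of $S_{v'}(f)$ with outer normal $-\nu$, and $\xi\in\pi(I')$.

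We have shown that $\pi(I)\subset\pi(I')$. In other words, translation by $c_v-c_{v'}$ maps the closed arc $\pi(I')$ into itself. It then has a fixed point in the torus, so $c_v-c_{v'}\in\Z^2$. Since $G$ is connected, all of the $c_v$ are congruent modulo $\Z^2$ to one point $c$.

Finally, let $\nu$ be the primitive outer normal of a side of $P$, and choose a ray with direction $\nu$, based at $v$. From $S_v=aT_v+c_v$ we get $h_{S_v}(\nu)=a\,h_P(\nu)+\langle c_v,\nu\rangle$. By the definition of $S_v$, this number differs by an integer from the slope of $\theta$ on the ray, which is $b\,h_P(\nu)$. Since $a-b=\sigma$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $P=d\Sigma$, so that $A=d^2/2$. Let $D$ have positive rank and degree $k=sd$, and take $b=3/(2d)$. A point $(x,y)\in[0,1)^2$ is congruent to a point of $bP=\frac32\Sigma$ exactly when $x+y\leq\frac32$. Hence $\alpha(bP)=\frac78$, and Theorem \ref{thm:rank} gives
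\[
\frac78\leq\frac{3s}{2}+\frac{s^2}{2}.
\]
The right side increases with $s$ and equals $\frac78$ at $s=\frac12$, so $s\geq\frac12$.

Suppose that $s=\frac12$. Then $\sigma=1/(2d)$ and $a=2/d<1$, so Proposition \ref{prop:equality} applies. The normals $(-1,0)$, $(0,-1)$ and $(1,1)$ sum to zero, and the values of $h_P$ on them sum to $d$. Adding the three resulting integers shows that $\sigma d=\frac12$ is an integer, a contradiction. Therefore $k>d/2$, which means that $k\geq\lfloor d/2\rfloor+1$. This value is attained by Proposition \ref{prop:degree_examples}.
\end{proof}

\section{Obstructions from lattice width}
\label{section:width}

To apply Theorem \ref{thm:rank} to an arbitrary polygon, we need a lower bound for $\alpha(K)$ in terms of the area and the lattice width of $K$. Area is lost under $\pi$ where $K$ overlaps its integer translates, so we begin by bounding a single overlap. We refer to \cite{Sch} for the Brunn--Minkowski inequality and for mixed areas.

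\begin{lemma}
\label{lemma:overlap}
Let $K$ be a convex body, and let $m\in\Z^2$ be primitive. Then
\[
\area\bigl(K\cap(K+m)\bigr)\leq\area(K)\cdot\max\Bigl(0,\;1-\frac{w_m(K)}{2\area(K)}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Choose lattice coordinates with $m=(1,0)$, and let $\lambda(y)$ be the length of the horizontal chord of $K$ at height $y$. The set where $\lambda>0$ is an interval of length $w_m(K)$. For $t\geq 0$, put
\[
\gamma(t)=\area\bigl(K\cap(K+tm)\bigr)=\int\max(0,\lambda(y)-t)\,dy .
\]
Then $\gamma(0)=\area(K)$, and the right derivative of $\gamma$ at $0$ is $-w_m(K)$. We may assume that $\gamma(1)>0$. The sets $K\cap(K+tm)$ are parallel slices of the convex set $\{(x,t):x\in K,\ x-tm\in K\}$, so $\sqrt\gamma$ is concave on $[0,1]$ by the Brunn--Minkowski inequality. It lies below its tangent line at $0$, which gives
\[
\sqrt{\gamma(1)}\leq\sqrt{\area(K)}-\frac{w_m(K)}{2\sqrt{\area(K)}} .
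\]
Squaring proves the lemma.
\end{proof}

\begin{proposition}
\label{prop:alpha}
Let $K$ be a convex body, and let $z=\lw(K)/(2\area(K))$. If $\frac34<z\leq 1$, then
\[
\alpha(K)\geq\area(K)\bigl(1-3(1-z)^2\bigr).
\]
\end{proposition}

\begin{proof}
Let $M$ be the set of nonzero lattice points in $K-K$. These are the nonzero $m\in\Z^2$ for which $K$ meets $K+m$. We claim that $M$ consists of at most three pairs $\pm m$, all primitive.

Suppose that $jm\in M$, with $m$ primitive and $j$ a positive integer. Then $K$ contains a translate of the segment $[0,jm]$, and by convexity $\area(K)\geq j\,w_m(K)/2\geq j\lw(K)/2$. This gives $j\leq 1/z<2$, so every element of $M$ is primitive.

If $M$ contained four pairs, it would contain vectors $m\neq\pm m'$ that are congruent modulo $2\Z^2$. Then $e_1=(m+m')/2$ and $e_2=(m-m')/2$ would be nonzero lattice vectors, with
\[
[-e_1,e_1]+[-e_2,e_2]=\conv(\pm m,\pm m')\subset K-K .
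\]
Let $\MA$ denote mixed area, normalized so that $\MA(K,K)=\area(K)$. It is monotone and Minkowski additive in each argument, and $\MA(K,[-e,e])=w_e(K)$. The Rogers--Shephard inequality \cite{RS} states that $\area(K-K)\leq 6\area(K)$. We would obtain
\[
2\lw(K)\leq w_{e_1}(K)+w_{e_2}(K)\leq\MA(K,K-K)=\tfrac12\area(K-K)\leq 3\area(K).
\]
This contradicts $z>\frac34$, and the claim is proved.

Every integer $N\geq0$ satisfies $\min(N,1)\geq N-\binom N2$. Apply this to $N=N_\xi(K)$ and integrate over the torus. Sorting the pairs of points of $K$ in one coset by their difference, we get
\[
\alpha(K)\geq\area(K)-\frac12\sum_{m\in M}\area\bigl(K\cap(K+m)\bigr).
\]
The sum has at most six terms. By Lemma \ref{lemma:overlap} and the inequality $w_m(K)\geq\lw(K)$, each is at most $\area(K)(1-z)^2$.
\end{proof}

We can now prove our main theorem by choosing the right dilation of the Newton polygon.

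\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=\dgon(\Gamma)$ and $w=\lw(P)$. We have $k\leq w$ by Lemma \ref{lemma:pencil}. Set
\[
z=\frac{3+\sqrt3}{6}=0.788\ldots,\qquad b=\frac{w}{2Az}.
\]
The body $K=bP$ has area $Ab^2$ and lattice width $bw$, so $\lw(K)/(2\area(K))=z$. Proposition \ref{prop:alpha} and Theorem \ref{thm:rank} give
\[
Ab^2\bigl(1-3(1-z)^2\bigr)\;\leq\;\alpha(bP)\;\leq\; bk+\frac{k^2}{4A}\;=\;Ab^2\Bigl(\Bigl(1+\frac{kz}{w}\Bigr)^2-1\Bigr).
\]
Since $(1-z)^2=(2-\sqrt3)/6$, it follows that
\[
\Bigl(1+\frac{kz}{w}\Bigr)^2\geq 2-3(1-z)^2=\frac{2+\sqrt3}{2}=\Bigl(\frac{1+\sqrt3}{2}\Bigr)^2 .
\]
Therefore
\[
\frac wk\leq\frac{2z}{\sqrt3-1}=1+\frac2{\sqrt3}.
\]
The inequality is strict because $w/k$ is rational. The constant is optimal by Proposition \ref{prop:hurkens}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:largegenus}]
Let $w=\lw(P)$, and choose coordinates so that $K=\frac1wP$ lies in the strip $\R\times[0,1]$. A horizontal chord of length $\lambda$ has an image of length $\min(\lambda,1)$ in $\R/\Z$. Together with Lemma \ref{lemma:overlap}, this gives
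\[
\alpha(K)=\area(K)-\area\bigl(K\cap(K+(1,0))\bigr)\geq 1-\frac{1}{4\area(K)}=1-\frac{w^2}{4A}.
\]
By Theorem \ref{thm:rank} with $b=1/w$, the degree $k$ of any divisor of positive rank satisfies
\begin{equation}
\label{eq:long}
4A(w-k)\leq w(w^2+k^2).
\end{equation}

Now let $k=\dgon(\Gamma)$, and suppose that $w\neq k$. Then $k+1\leq w\leq 5k/2$ by Theorem \ref{thm:main}, and \eqref{eq:long} says that $4A\leq\psi(w)$, where
\[
\psi(x)=\frac{x(x^2+k^2)}{x-k}=x^2+kx+2k^2+\frac{2k^3}{x-k}.
\]
The function $\psi$ is convex for $x>k$. At the two ends of our range we have $\psi(k+1)<2(k+1)^3$ and
\[
\psi(5k/2)=\tfrac{145}{12}k^2<\tfrac{27}{2}k^2\leq 2(k+1)^3 .
\]
The last step is the inequality of arithmetic and geometric means for $k/2$, $k/2$ and $1$. Hence $A<(k+1)^3/2$. Since $g<A$ by Pick's theorem, this proves the first claim.

For the second claim, let $k\geq 2$ and $P=\conv((0,0),(k^2-1,0),(0,k+1))$. This triangle has height $k+1$ and contains $(k+1)\Sigma$, so $\lw(P)=k+1$. Counting its interior lattice points row by row gives
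\[
g=\sum_{j=1}^{k}\bigl((k-1)j-1\bigr)=\frac{k^3-3k}{2}.
\]
The point $(k-1,k)$ lies on the hypotenuse, so Example \ref{example:triangle} provides a curve of gonality at most $k$. If its gonality were smaller, it would have a divisor of degree $k-1$ and positive rank. Then \eqref{eq:long} would read $4(k+1)(k^2-1)\leq 2(k+1)(k^2+1)$, which fails for $k\geq 2$. The gonality is therefore exactly $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baker}
Baker, M.: Specialization of linear systems from curves to graphs. Algebra Number Theory 2, no. 6, 613--653 (2008)

\bibitem{BJ}
Baker, M., Jensen, D.: Degeneration of linear series from the tropical point of view and applications. In: Baker, M., Payne, S. (eds.) Nonarchimedean and Tropical Geometry, pp. 365--433, Springer (2016)

\bibitem{BLMPR}
Baker, M., Len, Y., Morrison, R., Pflueger, N., Ren, Q.: Bitangents of tropical plane quartic curves. Math. Z. 282, no. 3-4, 1017--1031 (2016)

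\bibitem{BN}
Baker, M., Norine, S.: Riemann--Roch and Abel--Jacobi theory on a finite graph. Adv. Math. 215, no. 2, 766--788 (2007)

\bibitem{BJMS}
Brodsky, S., Joswig, M., Morrison, R., Sturmfels, B.: Moduli of tropical plane curves. Res. Math. Sci. 2, Art. 4 (2015)

\bibitem{Cab}
Cabr\'e, X.: Elliptic PDE's in probability and geometry: symmetry and regularity of solutions. Discrete Contin. Dyn. Syst. 20, no. 3, 425--457 (2008)

\bibitem{CC12}
Castryck, W., Cools, F.: Newton polygons and curve gonalities. J. Algebraic Combin. 35, no. 3, 345--366, with erratum (2012)

\bibitem{CC17}
Castryck, W., Cools, F.: Linear pencils encoded in the Newton polygon. Int. Math. Res. Not. IMRN, no. 10, 2998--3049 (2017)

\bibitem{Chan2}
Chan, M.: Tropical hyperelliptic curves. J. Algebraic Combin. 37, 331--359 (2013)

\bibitem{GK}
Gathmann, A., Kerber, M.: A Riemann--Roch theorem in tropical geometry. Math. Z. 259, no. 1, 217--230 (2008)

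\bibitem{Ham}
Hamamuki, N.: A discrete isoperimetric inequality on lattices. Discrete Comput. Geom. 52, 221--239 (2014)

\bibitem{Har}
Hartshorne, R.: Generalized divisors on Gorenstein curves and a theorem of Noether. J. Math. Kyoto Univ. 26, no. 3, 375--386 (1986)

\bibitem{Hur}
Hurkens, C.A.J.: Blowing up convex sets in the plane. Linear Algebra Appl. 134, 121--128 (1990)

\bibitem{Kaw}
Kawaguchi, R.: The gonality and the Clifford index of curves on a toric surface. J. Algebra 449, 660--686 (2016)

\bibitem{LMNW}
Leitz, D., Morrison, R., Newman-Taylor, S., Wang, V.X.: The $d$-gonal locus in the moduli space of tropical plane curves. arXiv:2511.20805 (2025)

\bibitem{Luo}
Luo, Y.: Rank-determining sets of metric graphs. J. Combin. Theory Ser. A 118, 1775--1793 (2011)

\bibitem{MS}
Maclagan, D., Sturmfels, B.: Introduction to Tropical Geometry. Graduate Studies in Mathematics, Vol. 161, American Math. Soc. (2015)

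\bibitem{MZh}
Markwig, H., Zheng, A.: Trigonal and embedded tropical curves of low genus. arXiv:2602.02257 (2026)

\bibitem{MZ}
Mikhalkin, G., Zharkov, I.: Tropical curves, their Jacobians and theta functions. In: Curves and Abelian Varieties, pp. 203--230, Contemp. Math. 465, American Math. Soc. (2008)

\bibitem{Mor}
Morrison, R.: Tropical hyperelliptic curves in the plane. J. Algebraic Combin. 53, 369--388 (2021). arXiv:1708.00571

\bibitem{PG}
Petrache, M., Gomez, M.: Sharp discrete isoperimetric inequalities in periodic graphs via discrete PDE and semidiscrete optimal transport. arXiv:2012.11039 (2020)

\bibitem{RS}
Rogers, C.A., Shephard, G.C.: The difference body of a convex body. Arch. Math. 8, 220--233 (1957)

\bibitem{Sch}
Schneider, R.: Convex Bodies: The Brunn--Minkowski Theory, second edition. Encyclopedia of Mathematics and its Applications, Vol. 151, Cambridge University Press (2014)

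\end{thebibliography}
\end{document}
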